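\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CI}{\textnormal{CI-dim}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{A short proof of a converse to the depth formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be finitely generated modules over a Cohen-Macaulay local ring $R$. Celikbas and Dao found conditions under which the depth formula for $(M,N)$ is equivalent to the vanishing of $\Tor_i^R(M,N)$ for all $i\geq 1$. We give a short proof of their theorem by running Murthy's rigidity argument with the \v{C}ech complex of $N$ in place of $N$. This yields both implications, uses no syzygy or pushforward reductions, and extends the theorem to arbitrary local rings. The same complex gives their criterion for the depth of $M\otimes_RN$ in terms of $\Ext$.
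\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\fm,k)$ is a commutative Noetherian local ring, and $M$ and $N$ are nonzero finitely generated $R$-modules. The \emph{depth formula} for $(M,N)$ is the equality
$$\depth(M)+\depth(N)=\depth(R)+\depth(M\otimes_RN).$$

Call the pair \emph{Tor-independent} if $\Tor_i^R(M,N)=0$ for all $i\geq1$. Auslander \cite{Au} established the formula for Tor-independent pairs with $\pd_R(M)<\infty$, and Huneke and Wiegand \cite{HW} did so for Tor-independent pairs over complete intersections. Araya and Yoshino \cite{ArY} and Iyengar \cite{I} unified these results by assuming only that $M$ has finite complete intersection dimension. In the opposite direction, Celikbas and Dao proved the following.

\begin{thm}[{Celikbas-Dao \cite[1.2]{CD}}]\label{main}
Suppose that $R$ is Cohen-Macaulay, put $e=\edim(R)-\depth(R)$, and assume:
\begin{enumerate}
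\item $\CI_R(M)<\infty$.
\item The localizations of $R$ at primes of height at most $e$ are regular.
\item $\Tor_i^R(M,N)=0$ for $1\leq i\leq \depth(R)-\depth(M\otimes_RN)$.
\end{enumerate}
Then the depth formula holds for $(M,N)$ exactly when $(M,N)$ is Tor-independent.
\end{thm}

They deduce this from a finer statement \cite[2.2]{CD} involving the complexity of $M$. Their proof passes to syzygies until the modules are maximal Cohen-Macaulay. It then builds a chain of pushforwards of $M$ and controls the torsion in their tensor products with $N$, following \cite{HJW}. It also invokes three theorems on $\Tor$: the depth formula for Tor-independent pairs, a vanishing bound from \cite{ArY}, and Jorgensen's rigidity theorem \cite{Jo1,Jo2}.

Two later works are close to ours. For pairs whose higher $\Tor$ modules have finite length, Celikbas, Sadeghi and Takahashi \cite[Section 3]{CST} obtain Tor-independence from depth conditions by combining pushforwards with a hull of finite projective dimension. Asgharzadeh, Celikbas and Sadeghi \cite[3.1]{ACS} use such a hull and the Auslander transpose to identify, in a range of degrees, the local cohomology of $M\otimes_RN$ with negative Tate homology.

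Our proof also regards the local cohomology of $M\otimes_RN$ as $\Tor$ in negative degrees, but it needs none of these constructions. Let $C$ be the \v{C}ech complex on a set of generators of $\fm$. After one localization, the modules $\Tor_i^R(M,N\otimes_RC)$ are the usual $\Tor$ modules for $i\geq 1$, and the local cohomology modules of $M\otimes_RN$ for $i\leq0$. Hypothesis (3) and the depth of $M\otimes_RN$ then produce a single unbroken run of zeros in this sequence, and Murthy's change of rings induction \cite{Mu} extends the run indefinitely. We include that induction, and it replaces all three of the theorems on $\Tor$ mentioned above. Beyond textbook material, we quote only basic properties of complete intersection dimension from \cite{AGP}, none of which involves $N$.

In Section \ref{Tor} we prove Theorem \ref{general}, which extends \cite[2.2]{CD} to rings that need not be Cohen-Macaulay, and deduce Theorem \ref{main}. In Section \ref{Ext} we recover the other principal result of Celikbas and Dao, \cite[3.2]{CD}.

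\section{The depth formula and its converse}\label{Tor}

Complexes are indexed homologically. For a bounded complex $Y$ of arbitrary $R$-modules, $\Tor_i^R(M,Y)$ denotes $H_i(F\otimes_RY)$, where $F$ is a free resolution of $M$. The \v{C}ech complex on generators $x_1,\dots,x_l$ of $\fm$ is
$$C:\quad 0\to R\to \bigoplus_j R_{x_j}\to\cdots\to R_{x_1\cdots x_l}\to0,$$
with $R$ in degree $0$. Thus $H_i(L\otimes_RC)=H^{-i}_\fm(L)$ for every module $L$. If $L$ is nonzero and finitely generated, then $\depth(L)$ is the least $j$ with $H^j_\fm(L)\neq0$; see \cite[Section 3.5]{BH}. For $i\in\mathbb Z$ we set
$$T_i(M,N)=\Tor_i^R(M,N\otimes_RC).$$
We begin with a standard computation.

\begin{lem}\label{cech}
If $\Tor_i^R(M,N)$ has finite length for every $i\geq1$, then
$$T_i(M,N)\cong\begin{cases}\Tor_i^R(M,N)&\text{for } i\geq1,\\ H^{-i}_\fm(M\otimes_RN)&\text{for } i\leq0.\end{cases}$$
\end{lem}

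\begin{proof}
Since $C$ is a bounded complex of flat modules, the double complex $(F\otimes_RN)\otimes_RC$ gives a convergent spectral sequence $H^a_\fm(\Tor_j^R(M,N))\Rightarrow T_{j-a}(M,N)$. By hypothesis the terms with $a>0$ and $j>0$ vanish. Every differential raises both $a$ and $j$, and is therefore zero. In total degree $i$ the only remaining term is $H^0_\fm(\Tor_i^R(M,N))=\Tor_i^R(M,N)$ if $i\geq1$, and $H^{-i}_\fm(M\otimes_RN)$ if $i\leq0$.
\end{proof}

Next we fix terminology. The \emph{complexity} $\cx_R(M)$ is the least integer $r\geq0$ such that the $n$th Betti number of $M$ is $O(n^{r-1})$. It does not increase under localization, because free resolutions localize. A \emph{quasi-deformation of codimension $r$} consists of a flat local homomorphism $R\to S$ and a presentation $S=P/(f_1,\dots,f_r)$, where $P$ is local and $f_1,\dots,f_r$ is a $P$-regular sequence. The \emph{complete intersection dimension} $\CI_R(M)$ is the infimum of $\pd_P(M\otimes_RS)-r$ over all quasi-deformations. When it is finite, Avramov, Gasharov and Peeva proved:
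\begin{enumerate}
\item[(A)] $\CI_R(M)=\depth(R)-\depth(M)$, and $\CI_{R_p}(M_p)\leq\CI_R(M)$ for each prime $p$ \cite[1.4, 1.6]{AGP}.
\item[(B)] $\cx_R(M)\leq\edim(R)-\depth(R)$, and some quasi-deformation of codimension $\cx_R(M)$ has $\pd_P(M\otimes_RS)<\infty$ \cite[5.6, 5.10]{AGP}.
\end{enumerate}
We also use the familiar inequality
\begin{equation}\label{loc}
\depth(L_p)\geq\depth(L)-\dim(R/p)
\end{equation}
for a finitely generated module $L$ and a prime $p$. It follows by localizing the equalities $\Ext^i_R(R/p,L)=0$ for $i<\depth(L)-\dim(R/p)$ \cite[17.1]{Mat}.

Set
$$b(M,N)=\depth(R)-\depth(M)-\depth(N),$$
so that the depth formula reads $b(M,N)=-\depth(M\otimes_RN)$.

The induction in the next lemma is Murthy's \cite{Mu}. The use of complexity in place of codimension is due to Jorgensen \cite{Jo1,Jo2}, and the top nonzero $\Tor$ is followed through the change of rings as in \cite{HW,ArY}. What matters here is that the argument allows a complex of arbitrary modules as the second argument of $\Tor$.

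\begin{lem}\label{rigid}
Assume $\CI_R(M)<\infty$, and put $r=\cx_R(M)$ and $b=b(M,N)$. If $T_i(M,N)=0$ for $r+1$ consecutive integers $i>b$, then $b$ is the largest integer $i$ with $T_i(M,N)\neq0$.
\end{lem}

\begin{proof}
Choose a quasi-deformation as in (B). Localizing $S$ at a minimal prime of $\fm S$, and $P$ at its preimage, we may assume that $S/\fm S$ is Artinian. Put $M'=M\otimes_RS$ and $Y=N\otimes_RC\otimes_RS$. For $0\leq j\leq r$ put
$$P_j=P/(f_1,\dots,f_{r-j})\qquad\text{and}\qquad U^j_i=\Tor^{P_j}_{i+j}(M',Y).$$
We show, by descending induction on $j$, that $b$ is the largest $i$ with $U^j_i\neq0$. This suffices, because $U^0_i\cong T_i(M,N)\otimes_RS$ and $S$ is faithfully flat over $R$.

Let $j=r$, so that $P_j=P$. By the Auslander-Buchsbaum formula and flatness \cite[1.2.16]{BH},
$$q:=\pd_P(M')=r+\depth(S)-\depth(M')=r+\depth(R)-\depth(M).$$
Put $s=\depth(N)$. The highest nonzero homology of $Y$ is $H=H^s_\fm(N)\otimes_RS$, in degree $-s$. As $q-s=b+r$, we get $U^r_i=0$ for $i>b$, and $U^r_b\cong\Tor^P_q(M',H)$. Each element of $H$ is killed by a power of $\fm S$, so $H$ contains a copy of the residue field of $P$. The functor $\Tor_q^P(M',-)$ is left exact and does not kill that field. Hence $U^r_b\neq0$.

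Now let $j<r$. The ring $P_j$ is the quotient of $P_{j+1}$ by a nonzerodivisor, so the $P_j$-complex $M'\otimes^{\mathbf L}_{P_{j+1}}P_j$ has homology $M'$ in degrees $0$ and $1$, and none elsewhere. Applying $-\otimes^{\mathbf L}_{P_j}Y$ to its truncation triangle gives the usual change of rings sequence
\begin{equation}\label{les}
\cdots\to U^{j+1}_{i+1}\to U^j_{i+2}\to U^j_i\to U^{j+1}_i\to U^j_{i+1}\to\cdots.
\end{equation}
By hypothesis there is an $a>b$ with $U^0_i=0$ for $a\leq i\leq a+r$. By the last three terms of \eqref{les}, each increase of the upper index shortens this run by at most one: $U^j_i=0$ for $a\leq i\leq a+r-j$. In particular $U^j_a=U^j_{a+1}=0$. The induction hypothesis and \eqref{les} give $U^j_{i+2}\cong U^j_i$ for all $i>b$. Therefore $U^j_i=0$ for all $i>b$, and then \eqref{les} gives $U^j_b\cong U^{j+1}_b\neq0$.
\end{proof}

We can now prove the main result. When $R$ is Cohen-Macaulay, $\depth(R_p)$ is the height of $p$ for every prime $p$, so the statement specializes to \cite[2.2]{CD}. The first paragraph of the proof computes the depth of $M\otimes_R^{\mathbf L}N$ in two ways, an idea of Foxby \cite{F} and Iyengar \cite{I}.

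\begin{thm}\label{general}
Let $R$ be any local ring, let $w\geq0$ be an integer, and put $r=\cx_R(M)$. Assume:
\begin{enumerate}
\item $\CI_R(M)<\infty$.
\item For each prime $p$ of height at most $r-w$, one has $\Tor_i^R(M,N)_p=0$ for $i\gg0$.
\item $\Tor_i^R(M,N)=0$ for $1\leq i\leq\dim(R)-\depth(M\otimes_RN)+w$.
\end{enumerate}
Then the depth formula holds for $(M,N)$ exactly when $(M,N)$ is Tor-independent.
\end{thm}

\begin{proof}
Put $d=\dim(R)$, $t=\depth(M\otimes_RN)$ and $n=d-t\geq0$. Suppose first that $(M,N)$ is Tor-independent. By Lemma \ref{cech}, the largest $i$ with $T_i(M,N)\neq0$ is $-t$. So Lemma \ref{rigid} applies and gives $b(M,N)=-t$, which is the depth formula.

Conversely, suppose that $b(M,N)=-t$ and that $(M,N)$ is not Tor-independent. Let $p$ be minimal in the support of $\bigoplus_{i\geq1}\Tor_i^R(M,N)$, and let $h$ be its height. Then $M_p$ and $N_p$ are nonzero and satisfy the hypothesis of Lemma \ref{cech} over $R_p$. Write $T_i=T_i(M_p,N_p)$, formed with the \v{C}ech complex of the local ring $R_p$. Since $\dim(R/p)\leq d-h$, we obtain from \eqref{loc} and (A) that
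\begin{align*}
\depth(M_p\otimes_{R_p}N_p)&\geq t-(d-h)=h-n,\\
b(M_p,N_p)=\CI_{R_p}(M_p)-\depth(N_p)&\leq b(M,N)+(d-h)=n-h.
\end{align*}
Lemma \ref{cech} now shows that
$$T_i=0\quad\text{for}\quad n-h<i\leq n+w;$$
use (3) when $i\geq1$, and the first inequality when $i\leq0$. These are $h+w$ consecutive indices, all greater than $b(M_p,N_p)$ by the second inequality.

If $h+w>r$, then Lemma \ref{rigid} applies over $R_p$, since $r\geq\cx_{R_p}(M_p)$. If $h+w\leq r$, then $T_i=0$ for $i\gg0$ by (2), and the lemma again applies. In both cases $T_i=0$ for all $i>n-h$. Hence $\Tor_i^R(M,N)_p=0$ for all $i>n$, and by (3) for all $i\geq1$. This contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (B) we have $\cx_R(M)\leq e$. So $R_p$ is regular whenever $p$ has height at most $\cx_R(M)$, and for such $p$ we have $\Tor_i^R(M,N)_p=0$ for $i\gg0$. As $\dim(R)=\depth(R)$, Theorem \ref{general} applies with $w=0$.
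\end{proof}

\section{Local cohomology of $M\otimes_RN$ and the vanishing of $\Ext$}\label{Ext}

Celikbas and Dao \cite[3.2]{CD} proved the next result for $M$ locally free on the punctured spectrum and $n\leq\depth(M)$. They use the dual of the spectral sequence in Lemma \ref{cech} to treat $\Ext$ in degrees above $d$, and reach the lower degrees by an induction with pushforwards. That induction can be omitted, since the lower degrees are the case $i\leq0$ of the lemma. The isomorphism below is a form of local duality, and we claim no novelty for it.

\begin{thm}\label{ext}
Suppose that $R$ is Cohen-Macaulay of dimension $d$ and has a canonical module $\omega_R$. Put $N^\vee=\Hom_R(N,\omega_R)$, let $n\geq1$, and assume:
\begin{enumerate}
\item $\depth(N)=d$.
\item $\Tor_i^R(M,N)$ has finite length for all $i\geq1$ (e.g., $M_p$ is free for all primes $p\neq\fm$).
\end{enumerate}
Then $\depth(M\otimes_RN)\geq n$ exactly when $\Ext^i_R(M,N^\vee)=0$ for $d-n<i\leq d$.
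\end{thm}

\begin{proof}
Let $E$ be the injective hull of $k$. By (1), the only homology of $N\otimes_RC$ is $H^d_\fm(N)$, in degree $-d$. Local duality \cite[Section 3.5]{BH} identifies this module with $\Hom_R(N^\vee,E)$. For every $j\geq0$, Lemma \ref{cech} and the injectivity of $E$ therefore give
$$H^j_\fm(M\otimes_RN)\cong T_{-j}(M,N)\cong\Tor^R_{d-j}\bigl(M,\Hom_R(N^\vee,E)\bigr)\cong\Hom_R\bigl(\Ext_R^{d-j}(M,N^\vee),E\bigr).$$
Since $\Hom_R(-,E)$ kills no nonzero module, the result follows by taking $j=0,\dots,n-1$.
\end{proof}

\end{document}
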